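\documentclass[preprint,english,11pt,floatfix]{revtex4}
\usepackage{babel,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\zb}{\bar\zeta}

\begin{document}

\title{Exact signature of the interaction between dark energy and dark matter in galaxy clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dark matter that exchanges energy and momentum with dark energy at rates which are arbitrary functions of time. We show that its nonlinear Newtonian motion is exactly that of an uncoupled universe with a different expansion history. No symmetry or equilibrium is assumed. For the coupling $\zb$ used in cluster studies, the matter parameter $\Omega$ is replaced by $\Omega/(1+\zb)^2$. The shifted virial condition drawn from the Layzer-Irvine equation, on which the reported detection $\zb=0.14$ rests, turns out not to describe an equilibrium. In exact relaxed solutions this coupling changes the virial ratio by at most about $+0.001$, instead of $-0.23$. The interaction does show in a contraction of halos, which we obtain in closed form and compare with published simulations, and in the baryon fraction. From published gas fractions we estimate $\zb=-0.01\pm0.03$.
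\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe \cite{accel} and the growth of structure within it are attributed to two components, dark energy and dark matter, which are known only through their gravity. No established principle keeps them from interacting, and many models let them exchange energy or momentum \cite{amendola,simpson,review}. Most limits on such an exchange come from the expansion history and from linear perturbations.

Galaxy clusters were proposed as a local test in \cite{bertolami,aasw}. The interaction adds terms to the Layzer-Irvine equation \cite{layzer}, and setting the time derivative of the energy to zero then gives a shifted virial condition. Abdalla, Abramo and de Souza \cite{aas} compared virial masses with X-ray and lensing masses for nearly a hundred clusters on this basis. They obtained $\zb=0.14\pm0.01$ for the dimensionless coupling, or $0.14\pm0.10$ with a cautious error. The method was later extended to other couplings and to unrelaxed clusters \cite{he,avelino,ledelliou,naseri}, and it remains in use \cite{gomes}. The internal structure of coupled halos has meanwhile been studied with simulations, one model at a time \cite{baldi,megadget,zhao,zhai}.

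In this paper we determine exactly how the coupling enters the nonlinear dynamics. A change of variables removes mass growth, drag and a long-range dark force together, for any time dependence. What remains is an ordinary uncoupled universe, which we call the twin. The two universes contain the same clusters, with the same mergers and infall. We use this fact to correct the virial condition, to bound the effect of the coupling on mass estimates, and to identify the quantities that do respond to it.

\section{Coupled dark sector models and their uncoupled twins}

The mean densities of the two components obey
\be
\dot\rho_{dm}+3H\rho_{dm}=Q\;,\qquad
\dot\rho_{de}+3H(\rho_{de}+p_{de})=-Q\;.
\ee
For slow motions well inside the horizon we describe the interaction by three smooth functions of time. The mass of each dark matter particle is proportional to $\mu(t)$, and grows at the rate $\Gamma=\dot\mu/\mu$. The particles feel a drag $\alpha(t)$ relative to the Hubble flow. Their mutual attraction is multiplied by $g(t)>0$. A particle with comoving position $\vec x$ and peculiar velocity $\vec u=a\dot{\vec x}$ then moves according to
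\be
\label{eom}
\dot{\vec u}+(H+\alpha)\vec u=-\frac1a\vec\nabla\Phi\;,\qquad
\nabla^2\Phi=4\pi Ga^2\rho_m\,\delta\;,\qquad
\rho_m\equiv g\rho_{dm}=\frac{\rho_0\,m(t)}{a^3}\;,
\ee
where $\delta$ is the contrast in particle number and $m\propto g\mu$. Since particles are followed individually, these equations hold after shell crossing.

In the model of \cite{aasw,aas} dark matter falls freely, the mass of each fluid element grows at the rate $\zb H$, and dark energy clusters in a fixed proportion $b_{em}$ to dark matter. This is the case
\be
\label{zmodel}
\Gamma=\zb H\;,\qquad\alpha=0\;,\qquad g=1+b_{em}\;,
\ee
which we call the $\zb$ model. Coupled quintessence \cite{amendola} has $\alpha=\Gamma$ and $g=1+2\beta^2$, with $\beta$ the scalar coupling. Elastic scattering on dark energy \cite{simpson} has $\Gamma=0$, $g=1$ and $\alpha\neq0$. Exchanges that are not uniform per particle, such as a homogeneous supply of new matter, fall outside Eq.~(\ref{eom}). They are treated at the end of Sec.~\ref{sec:eq}.

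Let $\dot A=\alpha$, and normalize $a=m=\mu=1$ and $A=0$ at the epoch of observation $t_0$. We introduce
\be
d\tau=\frac{dt}{a^2e^{A}}\;,\qquad\Phi=\frac ma\,\phi\;,
\ee
and denote $d/d\tau$ by a prime. Then $\vec x\,'=ae^A\vec u$, while Eq.~(\ref{eom}) gives $d(ae^A\vec u)/dt=-e^A\vec\nabla\Phi$. Hence
\be
\label{master}
\vec x\,''=-\tilde a\,\vec\nabla\phi\;,\qquad
\nabla^2\phi=4\pi G\rho_0\,\delta\;,\qquad
\tilde a\equiv a\,m\,e^{2A}\;.
\ee
The expansion and the three couplings appear only through $\tilde a$. Now take an uncoupled universe with scale factor $\tilde a$, cosmic time $\tilde t$ and matter density $\rho_0/\tilde a^3$. The same steps, with $m=1$ and $A=0$, lead to Eq.~(\ref{master}) with $d\tau=d\tilde t/\tilde a^2$. The two systems therefore coincide under
\be
\label{map}
\tilde a=La\;,\qquad d\tilde t=N\,dt\;,\qquad
L=me^{2A}\;,\qquad N=m^2e^{3A}\;.
\ee
With $\kappa=\dot L/L=\dot m/m+2\alpha$ and $\Omega=8\pi G\rho_m/3H^2$, and noting that $mL^3=N^2$, we obtain
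\be
\label{dict}
\tilde{\vec u}=\frac{\vec u}{me^A}\;,\quad
\tilde\Phi=\frac{\Phi}{m^2e^{2A}}\;,\quad
\tilde\rho_m=\frac{\rho_m}{N^2}\;,\quad
\tilde H=\frac{H+\kappa}{N}\;,\quad
\tilde\Omega=\frac{\Omega}{(1+\kappa/H)^2}\;.
\ee
We assume $H+\kappa>0$, so that the twin expands. Its Friedmann equation is satisfied by a smooth component of density $3[(H+\kappa)^2-\Omega H^2]/8\pi GN^2$, whose pressure is fixed by its own conservation law. This density is nonnegative whenever $\kappa\ge0$ and $\Omega\le1$.

This is the main result. {\it For any $\Gamma(t)$, $\alpha(t)$, $g(t)$ and $a(t)$, the solutions of Eq.~(\ref{eom}) are in one-to-one correspondence with those of the uncoupled universe (\ref{map}), and the comoving trajectories are identical.} At $t_0$ the two universes have the same positions, gravitating masses and peculiar velocities, and differ in the Hubble rate. For the $\zb$ model,
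\be
\label{ztwin}
\tilde a=a^{1+\zb}\;,\qquad\tilde\Omega=\frac{\Omega}{(1+\zb)^2}\;.
\ee

No further reduction is possible. Suppose that two models have the same trajectories for all initial data, up to a change of time $\tau_2=\theta(\tau_1)$. The chain rule applied to Eq.~(\ref{master}) gives
\be
-\tilde a_1\vec\nabla\phi_1=-\theta'^{\,2}\,\tilde a_2\vec\nabla\phi_2
+\frac{\theta''}{\theta'}\frac{d\vec x}{d\tau_1}\;.
\ee
The velocities in a given configuration are arbitrary, so $\theta''=0$, and then $(\rho_0\tilde a)_1=\theta'^{\,2}(\rho_0\tilde a)_2$. The function $\rho_0\tilde a(\tau)$, up to the unit and origin of $\tau$, is thus exactly the information that the trajectories carry about the model.

When $\alpha=0$ and all matter feels the same potential, as in the $\zb$ model, the correspondence extends to the baryons. Galaxies obey Eq.~(\ref{eom}) directly. For a monatomic gas of density $\rho_g$ and pressure $P$ we use the variables $\hat\rho=a^3\rho_g$, $\hat P=a^5P$ and $\vec p=a\vec u$ of \cite{martel}. With $D_\tau=\partial_\tau+\vec p\cdot\vec\nabla$, the fluid equations read
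\be
D_\tau\hat\rho=-\hat\rho\,\vec\nabla\cdot\vec p\;,\qquad
D_\tau\hat P=-\frac53\hat P\,\vec\nabla\cdot\vec p\;,\qquad
D_\tau\vec p=-\frac{\vec\nabla\hat P}{\hat\rho}-\tilde a\,\vec\nabla\phi\;.
\ee
Again only $\tilde a$ appears, and the shock conditions keep their usual form. Nonradiative gas moving in the dark matter potential is therefore the same in both universes. If the gravity of the gas is included, $\rho_m$ is the total gravitating density and $\delta=(1-f)\delta_{dm}+f\delta_g$, where the share of the gas is $f\propto1/m$. The drift of $f$ is then the only trace of the coupling left in the twin.

\section{Equilibrium of a cluster}
\label{sec:eq}

Let $K$ and $U$ be the peculiar kinetic and potential energies of the dark matter, with $g$ included in $U$, and let $E=K+U$. By Eq.~(\ref{dict}) each equals its twin value times $\mu m^2e^{2A}$. The twin obeys the ordinary Layzer-Irvine equation, $d\tilde E/d\tilde t+\tilde H(2\tilde K+\tilde U)=0$. Hence
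\be
\label{LI}
\dot E-\lambda E+(H+\kappa)(2K+U)=0\;,\qquad
\lambda=\Gamma+2\frac{\dot m}{m}+2\alpha\;.
\ee
In the $\zb$ model $\lambda=3\zb H$ and $\kappa=\zb H$. Imposing $\dot E=0$ gives $(2-\zb)K+(1-2\zb)U=0$, the condition used in \cite{aas}. The virial ratio would then be
\be
\label{shift}
\eta\equiv\frac{2K}{|U|}=\frac{1-2\zb}{1-\zb/2}\;,
\ee
or $0.77$ for $\zb=0.14$. A cluster that has settled down in the twin, however, has $\dot E=\lambda E$, and Eq.~(\ref{LI}) then gives $2K+U=0$. The shift comes entirely from holding the energy fixed while the mass grows. We now confirm this directly.

Consider an isolated cluster with potential $\Phi_c$. Measure the proper position $\vec r$ from its center of mass, and let $\vec v=\dot{\vec r}=\vec u+H\vec r$. Since $\Phi=\Phi_c-2\pi G\rho_mr^2/3$, Eq.~(\ref{eom}) becomes
\be
\label{proper}
\dot{\vec v}=-\vec\nabla_r\Phi_c+\omega\,\vec r-\alpha(\vec v-H\vec r)\;,\qquad
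\omega=\frac{\ddot a}{a}+\frac{4\pi G}{3}\rho_m=\Big(\frac\Omega2-q\Big)H^2\;,
\ee
where $q$ is the deceleration parameter. We define the mass-weighted averages $J=\langle r^2\rangle$, $k=\langle v^2\rangle/2$ and $w=\langle\Phi_c\rangle/2=-\langle\vec r\cdot\vec\nabla_r\Phi_c\rangle$. From here on $\eta=2k/|w|$, because $\vec v$ is the velocity that redshifts measure. All masses grow at the same rate, so the weights in the averages are constant. Differentiating $J$ twice gives the Lagrange-Jacobi identity
\be
\label{LJ}
2k+w+(\omega+\alpha H)J=\frac12\big(\ddot J+\alpha\dot J\big)
=\frac12e^{-2A}\frac{d^2J}{ds^2}\;,\qquad ds=e^{-A}dt\;.
\ee
The rate $\Gamma$ does not appear.

Suppose that during a time $T$ the left side keeps one sign and has magnitude at least $D$. Let the subscripts $\pm$ denote extreme values over this time. The interval in $s$ has length $\Delta s\ge Te^{-A_+}$, and on it $|d^2J/ds^2|\ge2De^{2A_-}$. By convexity or concavity, $J$ at the midpoint differs from the mean of its end values by at least $De^{2A_-}\Delta s^2/4$. That difference cannot exceed $J_+-J_-$, so
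\be
\label{life}
T\le2\,e^{A_+-A_-}\sqrt{\frac{J_+-J_-}{D}}\;.
\ee

The natural small parameter is $\epsilon^2=H^2J/|w|$. Take a sphere of mass $M$ and radius $R$ whose density does not increase outwards, with a mean of $\Delta$ times the critical density. The shell enclosing a mass fraction $y$ lies at $r\le Ry^{1/3}$. Integrating over $y$ gives $J\le3R^2/5$ and $|w|\ge3GM/5R$. Since $GM/R^3=\Delta H^2/2$,
\be
\label{eps}
\epsilon^2\le\frac2\Delta=0.01\qquad\mbox{for }\Delta=200\;.
\ee
For $\alpha=0$, $\omega\le H^2$ and $\eta=0.77$ we may therefore take $D=0.2\,|w|_-$. Equation~(\ref{life}) then shows that the shifted ratio cannot last longer than $4.5$ crossing times $(J_+/|w|_-)^{1/2}$, even if the cluster is allowed to shrink to a point. It describes a collapse.

The true relaxed states follow from the twin. There $\tilde{\vec r}=L\vec r$ and $\tilde{\vec v}=(\vec v+\kappa\vec r)/me^A$, and Eq.~(\ref{proper}) holds with constant masses and no drag. From $\tilde H=(H+\kappa)/N$ and $\dot N/N=2\kappa-\alpha$, its tidal coefficient is
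\be
\tilde\omega=\frac{d\tilde H}{d\tilde t}+\tilde H^2+\frac{4\pi G}{3}\tilde\rho_m
=\frac{\omega+\alpha H+\dot\kappa+\alpha\kappa-\kappa^2}{N^2}\;.
\ee
The twin energy per unit mass changes only through the time dependence of this coefficient:
\be
\label{inv}
{\cal E}=\tilde k+\tilde w-\frac12\tilde\omega\tilde J\;,\qquad
\dot{\cal E}=-\frac12\tilde J\,\dot{\tilde\omega}\;.
\ee
This holds for every isolated cluster. Because $\tilde J/|\tilde w|=N^2J/|w|$, the drift in a Hubble time is of order $\epsilon^2|\tilde w|$, provided the couplings are at most of order $H$ and vary on that time scale. A virialized cluster has $\tilde k\simeq-{\cal E}$ and $\tilde w\simeq2{\cal E}$. To the same accuracy its gravitational radius $R_g=GM/|w|$, velocity dispersion and characteristic dark matter density evolve as
\be
\label{law}
R_g\propto\frac1{me^{2A}}\;,\qquad\sigma\propto me^A\;,\qquad
\rho\propto\mu\,m^3e^{6A}\;.
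\ee
In the $\zb$ model these are $a^{-\zb}$, $a^{\zb}$ and $a^{4\zb}$, and $E\propto a^{3\zb}$.

If $\tilde\omega$ is constant, the twin has exactly stationary states and Eq.~(\ref{law}) is exact for them. An example is any spherical profile made of randomly oriented circular orbits with $\tilde v^2=G\tilde M(\tilde r)/\tilde r-\tilde\omega\tilde r^2>0$. In the $\zb$ model $\tilde\omega=C_1$ is constant when
\be
\label{bg}
(1+\zb)^2H^2=\frac{8\pi G}3\rho_m+C_1a^{4\zb}+C_2a^{2\zb-2}\;.
\ee
The constants $C_1$ and $C_2$ can be chosen to match any present values of $H$ and $q$. These solutions have $J\propto L^{-2}$, and Eq.~(\ref{LJ}) gives
\be
2k+w=\big(2\kappa^2-\dot\kappa-\alpha\kappa-\alpha H-\omega\big)J\;.
\ee
For the $\zb$ model, Eq.~(\ref{shift}) must thus be replaced by
\be
\label{true}
\eta=1+\Big[\zb\,(1+q+2\zb)+q-\frac\Omega2\Big]\epsilon^2\;.
\ee
The term $q-\Omega/2$ is the usual tide of the dark energy. With $q=-0.55$ and $\zb=0.14$, the coupling adds $0.10\,\epsilon^2\lesssim10^{-3}$. This is over two hundred times smaller than the shift (\ref{shift}), and of the opposite sign. Using peculiar velocities in $k$ would only add $(1+2\zb)\epsilon^2$.

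Finally, we drop both the isolation of the cluster and the uniformity of the exchange. Let $\rho$ and $\vec V$ be the local density and mean velocity of the dark matter, $\Pi_{ij}$ its momentum flux, and $\Psi$ the total Newtonian potential. Momentum balance reads
\be
\partial_t(\rho V_i)+\partial_j\Pi_{ij}=-\rho\,\partial_i\Psi+F_i\;,\qquad
\vec F=Q_1\vec V+Q_2\vec V_{de}\;.
\ee
Here $Q_1$ and $Q_2$ are arbitrary functions of position and time. This covers matter created at rest in either fluid, and any drag linear in their relative velocity. We multiply by $r_i$ and integrate over a fixed ball of radius $R$:
\be
\label{open}
\frac{d}{dt}\int\rho\,\vec r\cdot\vec V
=\int\Pi_{ii}-\int\rho\,\vec r\cdot\vec\nabla_r\Psi-R\oint\Pi_{rr}
+\int\vec r\cdot\vec F\;.
\ee
Without the last term this is the ordinary virial theorem, with its surface pressure. The last term involves the mean flows but not the velocity dispersion. Let $M$ be the enclosed mass, $V_c^2=GM/R$ and $\nu=M^{-1}\int(|Q_1|+|Q_2|)$. If both mean speeds are below $V_{\max}$, then
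\be
\label{local}
\frac{|\int\vec r\cdot\vec F|}{GM^2/R}\le\frac{\nu RV_{\max}}{V_c^2}
=\sqrt{\frac2\Delta}\;\frac\nu H\,\frac{V_{\max}}{V_c}\;.
\ee
For $\nu=0.14H$ and $\Delta=200$ this is $1.4\%$ even if the flows reach the circular speed. A nonuniform exchange cannot supply the shift (\ref{shift}) either.

\section{Mass estimators and the value of the coupling}

Consider a cluster of the $\zb$ model at the time it is observed, with angles converted to lengths by the true distances. Its twin has the same mass distribution. For nonradiative gas, and apart from the drift of $f$, it also has the same gas density and temperature. The lensing mass $M_{WL}$ and the X-ray mass $M_X$ are then the same in both universes, including any errors due to shape, clumping or mergers.

The virial mass is proportional to a projected radius times the square of the line-of-sight dispersion $\sigma$. The radii agree, and the velocities differ by $\kappa\vec r$. If $\ell$ is the rms depth of the member galaxies along the line of sight, the triangle inequality gives $|\tilde\sigma-\sigma|\le|\kappa|\ell$. Thus
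\be
\label{mass}
\tilde M_{WL}=M_{WL}\;,\qquad\tilde M_X=M_X\;,\qquad
\left|\sqrt{\frac{\tilde M_{vir}}{M_{vir}}}-1\right|\le|\zb|\,\frac{H\ell}{\sigma}\;.
\ee
For a cluster near virial balance $H\ell/\sigma\simeq\epsilon\le0.1$. With $\zb=0.14$, the two virial masses differ by less than $3\%$. If depth and velocity are uncorrelated in the twin, as in a stationary state, the difference is $(\kappa\ell/\sigma)^2\lesssim2\times10^{-4}$.

The fit in \cite{aas} attributes to the coupling a factor $1.29$ between the estimators. Equation~(\ref{mass}) shows that any such discrepancy would be present, almost unchanged, in a universe with no interaction. That universe has $\tilde\Omega=0.23$ if ours has $\Omega=0.30$. Ordinary biases of the estimators may depend on $\tilde\Omega$, as on any cosmological parameter, but they are not given by Eq.~(\ref{shift}).

A dark force is a different matter. If $g$ represents a force that light and gas do not feel, lensing misses the factor $g$ seen by dark matter orbits. This is the known test of the equivalence principle \cite{schmidt,didio}, and it does not measure $\Gamma$.

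Two effects of the energy exchange remain at first order. The first is the contraction (\ref{law}). To compare it with simulations we make an approximation: the core of a halo forms before the coupling becomes important and then evolves as an isolated system, while the profile keeps the form of \cite{nfw}. The scale density of that profile is proportional to $c^3/n(c)$, where $c$ is the concentration and $n=\ln(1+c)-c/(1+c)$. Therefore
\be
\label{conc}
\delta\ln c\simeq\frac{\delta\ln(\mu m^3e^{6A})}{3-d\ln n/d\ln c}\;,
\ee
where the numerator is accumulated since the core formed.

Zhao {\it et al.} \cite{zhao} simulated $Q=3\xi H\rho_{de}$ with the code of \cite{megadget}, in which the growing mass also produces a drag. Treating matter as one fluid, we set $g=1$ and $\alpha=\Gamma=Q/\rho_m$. The core density then grows as $\mu^{10}$, and to first order $\delta\ln\mu=\xi\rho_{de}/\rho_m$. Their reference model has $\Omega=0.314$, and at $10^{12}h^{-1}M_\odot$ it has $c=7.2$, $6.9$ and $5.7$ at $z=0$, $0.1$ and $0.6$. At these redshifts Eq.~(\ref{conc}) gives
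\be
\frac{d\log_{10}c}{d\xi}\simeq4.0\;,\quad3.0\;,\quad1.0\;.
\ee
The slopes fitted to their simulations are $4.28$, $3.12$ and $1.29$. With no adjustable parameter, the contraction law accounts for the size of the effect and for its rapid decline with redshift.

The second effect is on the baryon fraction $f_b$, which clusters sample \cite{white}. Let $f_*$ and $\mu_*$ be the values at recombination. For $b_{em}=0$,
\be
\label{fb}
\frac{f_*}{f_b}=f_*+(1-f_*)\frac{\mu}{\mu_*}\;.
\ee
Mantz {\it et al.} \cite{mantz} measure $h^{3/2}f_b$ in relaxed clusters at $z<0.16$, and find $h=0.722\pm0.067$ when $f_b$ is set to its microwave background value. Their gas depletion is calibrated on uncoupled simulations. The twin supports using that calibration here, up to cooling, feedback and the drift of $f$.

We take $h=0.70\pm0.03$ and $f_*=0.157$ \cite{planck}, and allow a further $10\%$ for the model dependence of $f_*$. Then $f_b/f_*=(0.722/h)^{3/2}=1.05\pm0.19$, and Eq.~(\ref{fb}) gives $\mu/\mu_*=0.95\pm0.21$ for any history of the exchange. If $\zb$ is constant, $\ln(\mu/\mu_*)=\zb\ln(1090/1.1)$, and
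\be
\label{result}
\zb=-0.01\pm0.03\;.
\ee
This is a linear propagation of published errors, not a new fit. A constant $\zb=0.14$ would require $f_b/f_*=0.42$, more than three standard deviations below the measured value.

\section{Comparison with earlier work}

The cluster values $\zb=0.04\pm0.02$ \cite{aasw} and $\zb=0.14\pm0.10$ \cite{aas} were both obtained from Eq.~(\ref{shift}), and should not be read as measurements of a coupling. The conditions in \cite{bertolami,he,naseri} also come from setting the derivative of an energy to zero. We do not dispute the generalized Layzer-Irvine equation itself, which Eq.~(\ref{LI}) reproduces.

Avelino and Barreira \cite{avelino} recognized that the energy of a coupled system is in general not constant. They concluded that a departure from the usual virial relation is a general signature of the interaction. Equations~(\ref{LJ}) and (\ref{true}) show that the energy can change steadily while the usual relation holds to order $\epsilon^2$. Le Delliou {\it et al.} \cite{ledelliou} split the observed ratio into a coupled equilibrium value and a departure from equilibrium, an approach reviewed in \cite{gomes}. For a relaxed cluster the departure contains the term $\dot E=\lambda E$, which cancels the coupling dependence of the equilibrium value.

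The changes of variable used here have a long history. Mestschersky \cite{mest} rescaled length and time to solve the two-body problem with a varying mass, and Jeans \cite{jeans} found that the orbit scales inversely with the mass. Lynden-Bell \cite{lb} treated the $N$-body problem with a special law for a varying $G$. The time $\tau$ for $\alpha=0$, and the invariance of a monatomic gas, are those of supercomoving coordinates \cite{martel}. Related reductions have been used to study the dependence on $\Omega$ \cite{nusser} and scale-free cosmologies \cite{benhaiem}.

For coupled dark energy, Baldi {\it et al.} \cite{baldi} absorbed the velocity-dependent force into the momentum. They also explained qualitatively that halos readjust their size to restore virial equilibrium. Methods that rescale simulations from one cosmology to another \cite{angulo,demidov} are approximate. To our knowledge, the exact equivalence (\ref{map}) between general coupled and uncoupled cosmologies is new, as are its consequences (\ref{true}) and (\ref{mass}) for cluster masses.

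Gas fractions have been used before to test the dilution of dark matter \cite{goncalves,bora}. The estimate (\ref{result}) is three times tighter than the cautious result of \cite{aas}. It does not compete with fits to the microwave background and distance data, which for $Q=\zb H\rho_{dm}$ give
\be
\zb=0.0015\pm0.0009
\ee
\cite{updated}. It does show that clusters agree with those fits once the dynamics is treated correctly.

\section{Conclusions}

Mass growth, drag and a long-range force in the dark sector act on nonlinear structure only through the function $a\,m\,e^{2A}$ and a change of clock. Every such model has an uncoupled twin with the same trajectories. The dark matter distribution can therefore be computed with an ordinary $N$-body code, given only the expansion history of the twin and the initial fluctuations.

The equivalence is exact for Newtonian dynamics with spatially uniform couplings. It does not cover screened forces, radiative gas, or the separation of baryons from dark matter by a drag or a dark force. For nonuniform exchanges we have the weaker bound (\ref{local}). The comparison with halo concentrations and the value (\ref{result}) are estimates based on published numbers, and we have run no new simulations.

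Within these limits, an exchange of energy at a rate comparable to $H$ leaves the virial ratio of a relaxed cluster essentially unchanged. The evidence for an interaction drawn from discrepant cluster masses therefore does not stand. Clusters remain sensitive to the coupling through their concentrations and baryon fractions, which record its accumulated effect.

\end{document}
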